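\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
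\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Counting integral points in thin sets of type II: sieving along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(Y,X_1,\ldots,X_n)$ be an absolutely irreducible integer polynomial that is monic in $Y$ and a polynomial in $Y^m$. Let $N(F,B)$ be the number of integral $\bx\in[-B,B]^n$ for which $F(Y,\bx)$ has an integer root. Under a nondegeneracy condition, Bonolis, Pierce and Woo proved that $N(F,B)\ll\|F\|^hB^{n-1+1/(n+1)+\ep}$, unconditionally for $m\geq2$ and under GRH for $m=1$. We give a short proof of their theorem, under the same hypotheses, in which both $\|F\|^h$ and $B^\ep$ become powers of a logarithm. An elementary large sieve inequality reduces the polynomial sieve to averages along lines, so that Weil's bound for curves takes the place of the Katz--Laumon stratification.
\end{abstract}

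\maketitle

\section{Introduction}

For a polynomial $F(Y,\bX)\in\Z[Y,X_1,\ldots,X_n]$ and $B\geq1$, put
\[
N(F,B)=\#\{\bx\in\Z^n:|\bx|\leq B,\ F(y,\bx)=0\text{ for some }y\in\Z\},
\]
where $|\bx|=\max_i|x_i|$. The box holds $O(B^n)$ points. When $F$ is absolutely irreducible and $\deg_YF\geq2$, the large sieve saves essentially $B^{1/2}$ on this count \cite{Coh81,Ser97}. Bonolis, Pierce and Woo \cite{BPW25} saved almost $B^{n/(n+1)}$ for a large class of polynomials, singular ones included, by means of a stratification theorem for exponential sums. We give a short proof of their theorem in which the only nontrivial estimate over finite fields is Weil's bound for plane curves. The cyclic case shows the shape of the result.

\begin{thm}\label{thm_cyclic}
Let $n,m\geq2$. Let $G\in\Z[X_1,\ldots,X_n]$ be irreducible over $\Q$, and suppose that no change of variables in $\GL_n(\Q)$ makes $G$ independent of a variable. Then for $F=Y^m-G(\bX)$ and all $B\geq1$,
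\[
N(F,B)\ll_{n,\deg F}\big(\log(3B\|F\|)\big)^3B^{n-1+\frac1{n+1}}.
\]
\end{thm}

Here $\|F\|$ is the largest absolute value of a coefficient of $F$.

\subsection{General setting}
We consider absolutely irreducible polynomials
\begin{equation}\label{F_form}
F(Y,\bX)=Y^{md}+a_1(\bX)Y^{m(d-1)}+\cdots+a_d(\bX),\qquad a_j\in\Z[\bX],\quad md\geq2.
\end{equation}
Following \cite{BPW25}, a nontrivial finite extension of $\Q(\bX)$ is \textbf{$n$-genuine} if it cannot be written as $\Q(\bX)[Y]/(G)$ with a polynomial $G\in\Z[Y,\bX]$ that omits one of the variables. The polynomial $F$ is \textbf{$(1,n)$-allowable} if $F(Y,\sigma\bX)$ defines an $n$-genuine extension for every $\sigma\in\GL_n(\Q)$.

\begin{thm}\label{thm_main}
Let $n\geq2$, and let $F$ be a $(1,n)$-allowable polynomial of the form \eqref{F_form}. If $m=1$, assume GRH for Dedekind zeta functions. Then for all $B\geq1$,
\[
N(F,B)\ll_{n,\deg F}\big(\log(3B\|F\|)\big)^{10n}B^{n-1+\frac1{n+1}}.
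\]
\end{thm}

\subsection{Relation to previous results}
The main theorem of Bonolis, Pierce and Woo \cite[Thm.~1.2]{BPW25} has the same hypotheses as Theorem \ref{thm_main}, with $\|F\|^hB^\ep$ in place of the logarithmic factor, for some $h=h(n,\deg F)$. It therefore follows with $h=1$. Theorem \ref{thm_main} also contains \cite[Thm.~1.3]{BPW25}, where polylogarithmic dependence on $\|F\|$ is obtained for the smaller class of strongly $(1,n)$-allowable polynomials. Theorem \ref{thm_cyclic} contains \cite[Thm.~1.1]{BPW25}.

The exponent $n-1+1/(n+1)$ first arose under nonsingularity hypotheses, from Deligne's bounds, in work of Munshi \cite{Mun09}, Bonolis \cite{Bon21}, and Bonolis and Pierce \cite{BP24}. To admit singularities, \cite{BPW25} uses the stratification of Katz and Laumon \cite{KL85}, in a uniform version proved by Bonolis, Kowalski and Woo \cite{BKW25}. Recently Bonolis, Santens and Woo \cite{BSW26} removed GRH for $m=1$ under a stronger hypothesis, imposed on the Galois closure. They change the sieve weights and then follow the stratification argument of \cite{BPW25}.

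\subsection{Relation to Serre's conjecture}
The points counted by $N(F,B)$ form an affine thin set of type II. For projective thin sets, Serre \cite[p.~178]{Ser97} asked whether one can save a full factor of $B$, up to logarithms. Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite{BCSSV25} proved this for covers of degree at least $4$ by the determinant method. Their affine estimates require the weighted leading form of $F$ to be absolutely irreducible, which need not hold in Theorem \ref{thm_main}. In the affine problem some hypothesis is necessary, as $F=Y^2-X_1$ shows. See \cite{BPW26} for a survey.

\subsection{Sieving along lines}
Restricting $F$ to the line through $\bx$ in the direction $\bv$ gives a polynomial in two variables,
\[
F_{\bx,\bv}(Y,T)=F(Y,\bx+T\bv).
\]
We call a nonzero $\bv\in\Z^n$ an \textbf{irreducible direction} if the generic restriction $F_{\bX,\bv}$ is irreducible in $\overline{\Q(\bX)}[Y,T]$, and a \textbf{reducible direction} otherwise. Only directions with $|\bv|<B^{1/(n+1)}$ will matter.

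If one of these is reducible, we apply Hilbert's irreducibility theorem twice, once to count the lines in that direction that carry solutions and once on each such line. Each application saves $B^{1/2}$.

If all are irreducible, we sieve by the primes $p$ of size $P\approx B^{n/(n+1)}$, with the weights
\begin{equation}\label{weights}
f_p(\bx)=\#\{y\in\F_p:F(y,\bx)=0\}-1.
\end{equation}
In the mean square of $\sum_pf_p$ over the box, a frequency $\bu/p$ interacts only with the frequencies $\bu'/q$ within distance $O(1/B)$ of it. The key observation is that the number of these neighbours is at most a constant times the number of $\bv$ with $|\bv|<B/P$ and $\bu\cdot\bv\equiv0\pmod p$. Hence no individual Fourier coefficient of $f_p$ needs to be estimated. We need only their second moment on each hyperplane $\bv^\perp$, and this is controlled by point counts on the curves $F_{\bx,\bv}=0$.

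Several ingredients come from earlier work. The weights \eqref{weights}, and the use of either roots of unity or GRH to make their sum large, are those of \cite{BP24}; they descend from Heath-Brown's square sieve \cite{HB84} and Browning's polynomial sieve \cite{Bro15}. The dichotomy, the two savings of $B^{1/2}$, and the second moment on a hyperplane are ideas of \cite[\S\S4--5]{BPW25}, where the second moment serves only for components of strata that lie in a hyperplane. Reducing a large sieve inequality to the spacing of frequencies is classical; see \cite{Hux68,Zha05} for several dimensions.

What we add is Proposition \ref{prop_sieve}, which shows that the second moment is enough by itself. It replaces the stratification and all the counting of points on strata in \cite[\S\S6--7]{BPW25}. We also shorten the other half of the dichotomy. Applying Hilbert's theorem to $F$ itself avoids the construction of a subfield generator of small height in \cite[\S4]{BPW25}.

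\subsection{Organization}
Section \ref{sec_prelim} collects standard tools. Reducible directions are treated in \S\ref{sec_red}, and irreducible directions in \S\ref{sec_irred}. Section \ref{sec_sieve} sets up the sieve, and \S\ref{sec_combine} completes the proof of Theorem \ref{thm_main}. In \S\ref{sec_examples} we deduce Theorem \ref{thm_cyclic} and show that the exponent in our sieve estimate is sharp.

\section{Preliminaries}\label{sec_prelim}

Throughout, $n\geq2$, the polynomial $F$ is absolutely irreducible of the form \eqref{F_form}, and $D=\deg F$. Unless indicated otherwise, implied constants depend only on $n$ and $D$. We write $\calA$ for the set counted by $N(F,B)$, and put
\[
\calL=\log(3B\|F\|)>1.
\]
The discriminant $\Delta(\bX)\in\Z[\bX]$ of $F$ with respect to $Y$ is nonzero, with $\deg\Delta\ll1$ and $\log\|\Delta\|\ll\calL$. Factors of a polynomial that is monic in $Y$ are always taken to be monic in $Y$.

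\subsection{Counting results}
We use the \emph{trivial bound}: a nonzero polynomial of degree $e$ in $n$ variables over a field has at most $e(\#S)^{n-1}$ zeros in $S^n$, for any finite subset $S$ of that field. We use \emph{Weil's bound} \cite{LW54}: an absolutely irreducible $g\in\F_p[Y,T]$ has $p+O_{\deg g}(p^{1/2})$ zeros in $\F_p^2$.

Two further results are needed only in \S\ref{sec_red}. The first is \emph{Gelfond's inequality} \cite[Lemma 1.6.11]{BG06}: if $g$ divides $G\neq0$ in $\Z[Y,T]$, then $\|g\|\ll_{\deg G}\|G\|$. The second is Hilbert's irreducibility theorem, with the classical saving of $B^{1/2}$, in the effective form given by Cluckers, D\`ebes, Hendel, Nguyen and Vermeulen.

\begin{thm}[{\cite[Thm.~1.10]{CDHNV}}]\label{thm_HIT}
Let $G\in\Z[Y_1,\ldots,Y_s,Z_1,\ldots,Z_r]$ be irreducible over $\Q$ and of positive degree in $\bY$. For $B\geq2$, the number of $\bz\in\Z^r$ with $|\bz|\leq B$ for which $G(\bY,\bz)$ is reducible over $\Q$ is
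\[
\ll_{r,s,\deg G}(1+\log\|G\|)^{10}(\log B)^{10(r-1)}B^{r-1/2}.
\]
\end{thm}

\subsection{A variant of Noether's lemma}
Most lines in a given direction behave like the generic one. We prove this by the usual argument for the Bertini--Noether theorem (see \cite{FJ08}).

\begin{lem}\label{lem_Noether}
Let $\bv\in\Z^n$ with $|\bv|\leq B$. There is a nonzero $\Phi_{\bv}\in\Z[\bX]$, with $\deg\Phi_{\bv}\ll1$ and $\log\|\Phi_{\bv}\|\ll\calL$, for which the following is true. Let $k$ be any field, and let $\bx\in k^n$ satisfy $\Phi_{\bv}(\bx)\neq0$. Then each of the properties
\begin{center}
``is irreducible'' \quad and \quad ``has a factor of the form $Y-g(T)$''
\end{center}
holds for $F_{\bx,\bv}$ over $\overline k$ if and only if it holds for $F_{\bX,\bv}$ over $\overline{\Q(\bX)}$.
\end{lem}

\begin{proof}
The factors of a nonzero polynomial of degree at most $D$ have degree at most $D$. So for such polynomials in $Y,T$, each property is expressed by a first-order formula in the coefficients, depending only on $D$. By elimination of quantifiers \cite[Thm.~3.2.2]{Mar02}, every first-order formula in the language of rings is equivalent, in all algebraically closed fields at once, to a Boolean combination of polynomial equations with integer coefficients. Let $G_1,\ldots,G_s$ be the polynomials that occur for our two formulas; they depend only on $D$.

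Evaluating the $G_i$ at the coefficients of $F_{\bX,\bv}$ gives elements of $\Z[\bX]$. Let $\Phi_{\bv}$ be the product of the nonzero ones. Its degree is $O(1)$ and its coefficients are at most $(3B\|F\|)^{O(1)}$ in absolute value. If $\Phi_{\bv}(\bx)\neq0$, then exactly the same $G_i$ vanish at $F_{\bx,\bv}$ as at $F_{\bX,\bv}$.
\end{proof}

\section{Reducible directions}\label{sec_red}

The goal of this section is the following bound, which is unconditional for every $m\geq1$.

\begin{thm}\label{thm_red}
If $F$ is $(1,n)$-allowable and has a reducible direction $\bv$ with $|\bv|\leq B$, then
\[
N(F,B)\ll|\bv|\,B^{n-1}\calL^{10n}.
\]
\end{thm}

\subsection{Allowable polynomials and linear factors}
Allowability enters the proof only through the next lemma.

\begin{lem}\label{lem_linear}
If $F$ is $(1,n)$-allowable and $\bv\in\Z^n$ is nonzero, then $F_{\bX,\bv}$ has no factor $Y-g(T)$ over $\overline{\Q(\bX)}$.
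\end{lem}

\begin{proof}
Replacing $F$ by $F(Y,\sigma\bX)$, where $\sigma\in\GL_n(\Q)$ has first column $\bv$, we may assume that $\bv=(1,0,\ldots,0)$. Put $k=\Q(X_2,\ldots,X_n)$. If $Y-g(T)$ is a factor, then $h(T)=g(T-X_1)$ satisfies
\[
F(h(T),T,X_2,\ldots,X_n)=0.
\]
As $F$ is monic in $Y$, the values of $h$ at the integers are algebraic over $k$. By interpolation, the coefficients of $h$ generate a finite extension $E=k(\alpha)$. Distinct $k$-embeddings of $E$ into $\overline k$ send $h$ to distinct polynomials, so $h$ generates $E(T)$ over $k(T)$. Renaming $T$ as $X_1$, we obtain
\[
\Q(\bX)[Y]/(F)\cong E(X_1)\cong\Q(\bX)[Y]/(G),
\]
where $G\in\Z[Y,X_2,\ldots,X_n]$ is the minimal polynomial of $\alpha$ over $k$ with its denominators cleared. This extension is not $n$-genuine, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_red}}
By the trivial bound we may discard the $O(B^{n-1})$ points of $\calA$ at which $\Delta\Phi_{\bv}$ vanishes. We claim that every remaining $\bx\in\calA$ has the following property:
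\begin{equation}\label{line_property}
\text{$F_{\bx,\bv}$ is reducible over $\Q$, and its irreducible factors have degree $\geq2$ in $Y$.}
\end{equation}
By Lemmas \ref{lem_Noether} and \ref{lem_linear}, $F_{\bx,\bv}$ is reducible over $\overline\Q$ and has no factor of degree $1$ in $Y$. Suppose it were irreducible over $\Q$. Then its irreducible factors over $\overline\Q$ would be Galois conjugates. If $y$ is an integer root of $F(Y,\bx)$, one of them vanishes at the rational point $(y,0)$, and hence all do. Thus $y$ would be a multiple root of $F(Y,\bx)$, contrary to $\Delta(\bx)\neq0$. This proves the claim.

We may assume that $|v_1|=|\bv|$. Write each remaining point as $\bx=\bz+t\bv$ with $t\in\Z$ and $0\leq z_1<|\bv|$. Then $|t||\bv|\leq2B$ and $|\bz|\leq3B$. Since $F_{\bz,\bv}(Y,T)=F_{\bx,\bv}(Y,T-t)$, the point $\bz$ also has property \eqref{line_property}.

We first count the possible $\bz$. For each of the $|\bv|$ values of $z_1$, the polynomial
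\[
F\big(Y,(z_1,Z_2,\ldots,Z_n)+T\bv\big)\in\Z[Y,T,Z_2,\ldots,Z_n]
\]
is irreducible, because it arises from $F$ by an invertible affine substitution. By Theorem \ref{thm_HIT} with $r=n-1$, its specialization $F_{\bz,\bv}$ is reducible over $\Q$ for only $O(B^{n-3/2}\calL^{10(n-1)})$ choices of $z_2,\ldots,z_n$.

Now fix $\bz$ with property \eqref{line_property}. If $\bz+t\bv\in\calA$, then $g(Y,t)$ has an integer root for one of the at most $D$ irreducible factors $g$ of $F_{\bz,\bv}$ over $\Q$. Since $g$ is monic of degree at least $2$ in $Y$, the polynomial $g(Y,t)$ is then reducible. By Gauss's lemma $g\in\Z[Y,T]$, and by Gelfond's inequality $\log\|g\|\ll\calL$. So Theorem \ref{thm_HIT} with $r=1$ leaves $O(B^{1/2}\calL^{10})$ values of $t$. Multiplying the counts for $z_1$, for $(z_2,\ldots,z_n)$ and for $t$ proves the theorem. \qed

\section{Irreducible directions: second moment bound}\label{sec_irred}

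For an integer $P\geq1$, let $\calP$ be the set of all primes in $(P,2P]$. Given a function $f_p:\F_p^n\to\C$ and a vector $\bv\in\Z^n$, define the second moment of the averages of $f_p$ along lines by
\begin{equation}\label{M_dfn}
M_p(\bv)=\frac1{p^n}\sum_{\bx\in\F_p^n}\bigg|\frac1p\sum_{t\in\F_p}f_p(\bx+t\bv)\bigg|^2.
\end{equation}
For the weights \eqref{weights} we have $|f_p|\leq D$, and so $M_p(\bv)\leq D^2$ for every $\bv$.

\begin{prop}[Second moment bound]\label{prop_moment}
Let $f_p$ be given by \eqref{weights}. If $\bv$ is an irreducible direction with $|\bv|\leq B$, then
\[
\sum_{p\in\calP}M_p(\bv)\ll\calL.
\]
\end{prop}

\begin{proof}
Only $O(\calL)$ primes divide all the coefficients of $\Phi_{\bv}$, and together they contribute $O(\calL)$. Let $p\in\calP$ be any other prime. If $\bx\in\F_p^n$ and $\Phi_{\bv}(\bx)\neq0$, then $F_{\bx,\bv}$ is absolutely irreducible by Lemma \ref{lem_Noether}, and Weil's bound gives
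\[
\sum_{t\in\F_p}f_p(\bx+t\bv)=\#\{(y,t)\in\F_p^2:F_{\bx,\bv}(y,t)=0\}-p\ll p^{1/2}.
\]
For the $O(p^{n-1})$ zeros of $\Phi_{\bv}$ in $\F_p^n$ the sum is $O(p)$. Hence $M_p(\bv)\ll1/p$, and these primes contribute $O(1)$ in total.
\end{proof}

\section{Application of line averages to the polynomial sieve}\label{sec_sieve}

The outcome of the sieve will be the following theorem.

\begin{thm}\label{thm_sieve}
Suppose that every $\bv\in\Z^n$ with $0<|\bv|<B^{1/(n+1)}$ is an irreducible direction. If $m=1$, assume GRH. Then
\[
N(F,B)\ll B^{n-1+\frac1{n+1}}\calL^3.
\]
\end{thm}

We show in this section that $\sum_{p\in\calP}f_p$ is large on $\calA$ away from $\Delta=0$, and we bound its mean square. The two estimates are compared in \S\ref{sec_combine}.

\subsection{Initiation of the sieve}
The first estimate follows the idea of \cite[\S3]{BP24}.

\begin{lem}\label{lem_lower}
Let $f_p$ be given by \eqref{weights}, and assume GRH if $m=1$. There is a constant $C=C(n,D)\geq2$ such that if $P\geq C\calL^3$, then
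\[
\sum_{p\in\calP}f_p(\bx)\gg\frac P{\log P}\qquad\text{for all $\bx\in\calA$ with $\Delta(\bx)\neq0$.}
\]
\end{lem}

\begin{proof}
The polynomial $F(Y,\bx)$ has an integer root $y$, so every term of the sum is nonnegative. Let $y'\neq y$ be another root, and put $K=\Q(y')$. If $m\geq2$, then $y\neq0$ because it is a simple root, and we choose $y'=\zeta_my$ with $\zeta_m$ a primitive $m$th root of unity.

Modulo a prime ideal of $K$ of prime norm $p\nmid\Delta(\bx)$, the algebraic integers $y$ and $y'$ give distinct roots in $\F_p$, so that $f_p(\bx)\geq1$. At most $D$ prime ideals lie above each $p$. Only $O(\calL)=O(P^{1/3})$ primes divide $\Delta(\bx)$, and only $O(P^{1/2})$ prime ideals have composite norm at most $2P$. It therefore suffices to show that
\[
\pi_K(2P)-\pi_K(P)\gg P/\log P,
\]
where $\pi_K(z)$ counts the prime ideals of norm at most $z$.

If $m\geq2$, this follows for large $C$ from the prime ideal theorem in the finitely many fields $\Q(\zeta_m)$ with $m\leq D$. If $m=1$, we use the theorem of Lagarias and Odlyzko \cite{LO77} in the form \cite[Th\'eor\`eme 4]{Ser81}: under GRH,
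\[
\pi_K(z)=\operatorname{Li}(z)+O\big(z^{1/2}(\log|d_K|+[K:\Q]\log z)\big)\qquad(z\geq2),
\]
with an absolute implied constant. The discriminant $d_K$ of $K$ divides that of the minimal polynomial of $y'$, which divides $\Delta(\bx)$. Hence $\log|d_K|\ll\calL\leq P^{1/3}$. The error terms at $z=P$ and $z=2P$ are thus $O(P^{5/6})$, which suffices for large $C$.
\end{proof}

\subsection{A large sieve inequality}
The second estimate holds for arbitrary functions.

\begin{prop}\label{prop_sieve}
Let $P,H\geq1$ be integers and $B=PH$. For any functions $f_p:\F_p^n\to\C$ with $p\in\calP$, and $M_p$ as in \eqref{M_dfn},
\begin{equation}\label{sieve_ineq}
\sum_{\substack{\bx\in\Z^n\\|\bx|\leq B}}\bigg|\sum_{p\in\calP}f_p(\bx)\bigg|^2\ll_nP^{n+1}\sum_{\substack{\bv\in\Z^n\\|\bv|<H}}\ \sum_{p\in\calP}M_p(\bv).
\end{equation}
\end{prop}

\begin{proof}
Write $e(s)=e^{2\pi is}$ and $f_p(\bx)=\sum_{\bu\in\F_p^n}c_p(\bu)e(\bu\cdot\bx/p)$. Averaging along $\bv$ retains exactly the terms with $\bu\cdot\bv\equiv0\pmod p$. So by Parseval's identity,
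\begin{equation}\label{Parseval}
M_p(\bv)=\sum_{\substack{\bu\in\F_p^n\\ \bu\cdot\bv=0}}|c_p(\bu)|^2.
\end{equation}

Put $\delta=1/(12n)$. Fix a Schwartz function $w\geq0$ on $\R^n$ with $w\geq1$ on $[-1,1]^n$ and $\widehat w$ supported in $[-\delta,\delta]^n$. (A multiple of $|\widehat\phi|^2$ will do, where $\phi\geq0$ is a bump function supported in $[-\delta/2,\delta/2]^n$.) For $\bxi\in\R^n$, let $\langle\bxi\rangle$ be the distance from $\bxi$ to $\Z^n$ in the maximum norm. The sum $\sum_{\bx\in\Z^n}w(\bx/B)e(\bxi\cdot\bx)$ is $O_n(B^n)$, and by Poisson summation it vanishes unless $\langle\bxi\rangle\leq\delta/B$.

Majorize the condition $|\bx|\leq B$ by $w(\bx/B)$, expand the square, and use $2|cc'|\leq|c|^2+|c'|^2$. The left side of \eqref{sieve_ineq} is then
\begin{equation}\label{neighbours}
\ll_nB^n\sum_{p\in\calP}\sum_{\bu\in\F_p^n}|c_p(\bu)|^2R(p,\bu),
\end{equation}
where
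\[
R(p,\bu)=\#\{(q,\bu'):q\in\calP,\ \bu'\in\F_q^n,\ \langle\bu/p-\bu'/q\rangle\leq\delta/B\}.
\]

In a pair counted by $R(p,\bu)$, the prime $q$ determines $\bu'$, because $2\delta/B<1/q$. Multiplying by $q$ gives $\langle q\bu/p\rangle\leq2P\delta/B=1/(6nH)$. So at $\bxi=q\bu/p$, every exponential in the average
\[
\psi(\bxi)=\frac1{H^n}\sum_{\ba\in\{1,\ldots,H\}^n}e(\ba\cdot\bxi)
\]
has real part at least $\cos(\pi/3)=1/2$, whence $|\psi(q\bu/p)|\geq1/2$. The primes $q\in\calP$ are distinct modulo $p$, since $p>P$. By positivity we may let $q$ run over all residues $t$ modulo $p$, and orthogonality gives
\begin{align*}
R(p,\bu)\leq4\sum_{t\in\F_p}|\psi(t\bu/p)|^2
&=\frac{4p}{H^{2n}}\,\#\{\ba,\ba'\in\{1,\ldots,H\}^n:\bu\cdot(\ba-\ba')\equiv0\ (\mathrm{mod}\ p)\}\\
&\leq\frac{8P}{H^n}\,\#\{\bv\in\Z^n:|\bv|<H,\ \bu\cdot\bv\equiv0\ (\mathrm{mod}\ p)\}.
\end{align*}
Insert this in \eqref{neighbours} and sum over $\bu$ first, using \eqref{Parseval}. Since $B^nP/H^n=P^{n+1}$, we obtain \eqref{sieve_ineq}.
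\end{proof}

\section{Combining the estimates}\label{sec_combine}

\subsection{Proof of Theorem \ref{thm_sieve}}
Put $H=\lceil B^{1/(n+1)}\rceil$ and $P=H^n$. The hypothesis says that every $\bv$ with $0<|\bv|<H$ is an irreducible direction. We may increase $B$ to $H^{n+1}$, as this changes $B$ and $\calL$ by bounded factors. Then
\[
B=PH,\qquad B^n=P^{n+1},\qquad B^{n-1+\frac1{n+1}}=P^n.
\]
If $P<C\calL^3$, then $N(F,B)\ll B^n\ll P^n\calL^3$ and we are done.

Otherwise let $\calA'=\{\bx\in\calA:\Delta(\bx)\neq0\}$, so that $N(F,B)=\#\calA'+O(B^{n-1})$ by the trivial bound. Lemma \ref{lem_lower} and Proposition \ref{prop_sieve} give
\[
\#\calA'\cdot\Big(\frac P{\log P}\Big)^2\ll\sum_{|\bx|\leq B}\bigg|\sum_{p\in\calP}f_p(\bx)\bigg|^2\ll P^{n+1}\sum_{|\bv|<H}\sum_{p\in\calP}M_p(\bv).
\]
The vector $\bv=\mathbf0$ contributes $O(P)$ to the last double sum. Each of the $O(H^n)=O(P)$ other vectors contributes $O(\calL)$, by Proposition \ref{prop_moment}. Hence
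\[
\#\calA'\ll P^n\calL(\log P)^2\ll P^n\calL^3,
\]
which proves the theorem. \qed

\subsection{Deduction of Theorem \ref{thm_main}}
If there is a reducible direction with $|\bv|<B^{1/(n+1)}$, apply Theorem \ref{thm_red}. If there is none, apply Theorem \ref{thm_sieve}. In both cases $N(F,B)\ll B^{n-1+1/(n+1)}\calL^{10n}$. \qed

\section{Examples}\label{sec_examples}

The first example proves Theorem \ref{thm_cyclic}, with no appeal to \S\ref{sec_red}.

\begin{example}[Cyclic covers]
Let $F=Y^m-G(\bX)$ be as in Theorem \ref{thm_cyclic}, and let $\bv\in\Z^n$ be nonzero. The polynomial $G(\bX+T\bv)$ is irreducible in $\Q[\bX,T]$, and by hypothesis it has positive degree in $T$. It is therefore irreducible over $\Q(\bX)$, and has a simple root $\tau\in\overline{\Q(\bX)}$. Eisenstein's criterion at $T-\tau$ shows that $F_{\bX,\bv}$ is absolutely irreducible, and hence so is $F$. Thus every direction is irreducible, and Theorem \ref{thm_sieve} gives Theorem \ref{thm_cyclic}.
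\end{example}

The second example shows that the exponent in Theorem \ref{thm_sieve} cannot be lowered. Its polynomial is not $(1,n)$-allowable, so it does not rule out an improvement of Theorem \ref{thm_main}.

\begin{example}[Sharpness of the sieve]
Let $H\geq2$ be an integer, put $P=H^n$ and $B=PH$, and take
\[
F=Y^2-\ell(\bX),\qquad\ell(\bX)=X_1+HX_2+\cdots+H^{n-1}X_n.
\]
If $0<|\bv|<H$, then $\ell(\bv)\neq0$, so $\bv$ is an irreducible direction. For each integer $1\leq y\leq P/2$, expansion in base $H$ gives a solution of $\ell(\bx)=y^2$ with $|\bx|\leq B/4$. Let $\be_1,\ldots,\be_n$ be the standard basis. Adding $\sum_{i<n}t_i(H\be_i-\be_{i+1})$, with integers $|t_i|\leq P/4$, produces $\gg P^{n-1}$ solutions with $|\bx|\leq B$. Hence $N(F,B)\gg P^n=B^{n-1+1/(n+1)}$, while $\calL\ll\log B$.
\end{example}

\end{document}
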